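\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\Mbar}{\ol{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Qe}{Q_{\mathrm{ell}}}
\newcommand{\can}{\mathrm{can}}

\title[Gorenstein compactifications of $\cM_{2,n}$]{The Gorenstein modular compactifications of the space of pointed curves of genus two}
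\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all proper Deligne--Mumford open substacks of the stack of reduced Gorenstein curves of genus two with $n$ smooth markings. For distinct markings, they correspond to certain downward closed subsets of an explicit finite partially ordered set. This extends the classification of Bozlee, Kuo and Neff from genus one to genus two. For log canonically polarized curves with distinct markings in characteristic zero, we also determine all open substacks that have a proper good moduli space.
\end{abstract}

\maketitle

\section{Introduction}

A one-parameter family of smooth pointed curves has many limits, and a modular compactification of $\cM_{g,n}$ is a rule for selecting one of them. Smyth \cite{Smy} posed the problem of listing all such rules. He solved it when every rational component has three distinguished points, which is automatic in genus zero. Bozlee, Kuo and Neff \cite{BKN} solved it for Gorenstein curves of genus one with distinct smooth markings. Still in genus one, their theorem was extended to colliding markings by Blankers and Bozlee \cite{BB}, and to stacks with a proper good moduli space by Battistella, Di Lorenzo and Pernice \cite{BDP}.

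In genus two, Battistella \cite{Bat} constructed a sequence of Gorenstein compactifications and asked for a classification. We give one for reduced Gorenstein curves, in each of the three settings above.

Our base is $\Spec\mathbb{Z}[1/30]$ or an algebraically closed field of characteristic other than $2,3,5$. Curves are proper, reduced and connected.

\begin{definition}
Consider Gorenstein curves of arithmetic genus two with $n\geq0$ distinct smooth markings. Let $\cG_{2,n}$ be the stack of those for which $\omega_C(p_1+\dots+p_n)$ is ample, and $\mathcal{U}_{2,n}$ the stack of those without infinitesimal automorphisms. As in \cite{BKN}, a \emph{modular compactification} is a non-empty open substack of $\mathcal{U}_{2,n}$ that is proper over the base.
\end{definition}

The following combinatorial objects replace the partitions used in genus one.

\begin{definition}
A \emph{partial partition} $P$ is a partition of a possibly empty subset of $[n]=\{1,\dots,n\}$, called its support. Write $P_1\preceq P_2$ if each block of $P_1$ is a union of blocks of $P_2$. Let $P^\perp$ be the partition into singletons of the complement of the support of $P$.

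A \emph{level} is a triple $w=(a,P,P')$, where $a\in\{0,\dots,6\}$ and $P,P'$ are partial partitions with complementary supports. We require that $P$ have at most two blocks if $a=0$ and at most one if $a\in\{1,2\}$, and the same of $P'$ with $6-a$ in place of $a$. The \emph{opposite} of $w$ is $\ol w=(6-a,P',P)$.

For levels $w_i=(a_i,P_i,P_i')$ with $3\leq a_1\leq a_2$, write $w_1\preceq w_2$ if $P_1\preceq P_2$ and moreover
\begin{enumerate}
\item when $a_1=a_2=3$, we have $P_2'\preceq P_1'$;
\item when $a_1=a_2=6$, we have $P_1\cup P_1'\preceq P_2\cup P_2'$, and $P_2'$ is the restriction of $P_1'$ to the support of $P_2'$.
\end{enumerate}
These relations and their opposites $\ol w_2\preceq\ol w_1$ generate a partial order on the set $W_n$ of levels. As $a$ is monotone, no new relations arise among levels with $a\geq3$.
\end{definition}

We show in Section \ref{sec:prelim} that $\mathcal{U}_{2,n}\subseteq\cG_{2,n}$, and that a curve $C$ of $\cG_{2,n}$ contracts to a curve $C^{\can}$ of $\cG_{2,0}$. Either $C^{\can}$ is a double cover $y^2=f$ of $\PP^1$ with $f$ a nonzero binary sextic, or it consists of two integral curves $E_1,E_2$ of genus one meeting at a node. We call $C$ \emph{hyperelliptic} or \emph{split} accordingly. Two markings are \emph{tied} if they lie on a common rational tail, that is, a connected subcurve of genus zero meeting the rest of $C$ in one node.

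\begin{definition}
Let $h:C\to\PP^1$ be hyperelliptic and let $e\in\PP^1$. The level $\lev(C,e)=(a,P,P')$ is defined as follows.
\begin{enumerate}
\item $a$ is the order of $f$ at $e$.
\item $P$ partitions the markings over $e$. If $a\leq2$, they are grouped by their image in $C^{\can}$. If $a\geq3$, then $C$ has a unique non-nodal singularity $q$ over $e$, and they are grouped by connected component of $h^{-1}(e)-q$.
\item $P'$ partitions the other markings. If $a\leq3$, its blocks are the tied classes. If $a\geq4$, they are grouped by connected component of $C-h^{-1}(e)$.
\end{enumerate}
If $C$ is split, $\lev(E_i)$ is the set of tied classes of markings that map to $E_i-E_{3-i}$. If $E_i$ has a cusp $q_i$, then $\lev(q_i)$ partitions the markings over $q_i$ as in (2) with $a=3$.
\end{definition}

\begin{definition}
For $Q\subseteq W_n$ put $\Qe=\{P:(3,P,P^\perp)\in Q\}$. A \emph{stability condition} is a downward closed subset $Q\subseteq W_n$ such that
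\begin{enumerate}
\item[(Q1)] $Q$ contains $(0,\{\{i\}\},\{\{i\}\}^\perp)$ for every $i\in[n]$;
\item[(Q2)] $Q$ contains $w$ or $\ol w$, unless $w=(3,P,P')$ with $P,P'\notin\Qe$;
\item[(Q3)] if $w\in Q$, then $\ol w\notin Q$.
\end{enumerate}
A hyperelliptic curve is \emph{$Q$-stable} if $\lev(C,e)\in Q$ for all $e\in\PP^1$. A split curve is \emph{$Q$-stable} if $\lev(E_i)\notin\Qe$ for $i=1,2$, and $\lev(q_i)\in\Qe$ for each cusp $q_i$. Let $\Mbar_{2,n}(Q)\subseteq\cG_{2,n}$ be the locus of $Q$-stable curves.
\end{definition}

\begin{theorem}\label{thm:main}
The assignment $Q\mapsto\Mbar_{2,n}(Q)$ is a bijection from stability conditions to modular compactifications of $\cM_{2,n}$.
\end{theorem}

For $n=0,1,2$ there are $1,4,37$ of them. Unlike in genus one, a modular compactification can omit some smooth curves. It contains all of $\cM_{2,n}$ exactly when $Q$ contains the levels $(1,P,P^\perp)$ with $P=\{\{i\}\}$ and $(0,P,P^\perp)$ with $P=\{\{i\},\{j\}\}$. These belong to a Weierstrass marking and to a conjugate pair of markings.

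Our second theorem allows infinite automorphism groups.

\begin{definition}
A \emph{semistability condition} is a pair $(Q,F)$, where $Q\subseteq W_n$ is downward closed and satisfies (Q1) and (Q2), $F$ is a subset of $\Qe$, and
\begin{enumerate}
\item[(S1)] if $w_1\prec w_2$ and $w_2\in Q$, then $\ol w_1\notin Q$;
\item[(S2)] if $(a,P_2,P_2')\in Q$ with $a\geq3$, $P_1\preceq P_2$ and $(3,P_1)\neq(a,P_2)$, then $P_1\in F$;
\item[(S3)] if $P\in\Qe-F$, then a level $(3,P,P')$ lies in $Q$ if and only if $P'\notin F$.
\end{enumerate}
The locus $\Mbar_{2,n}(Q,F)$ of \emph{semistable} curves is defined like $\Mbar_{2,n}(Q)$, with the condition $\lev(E_i)\notin\Qe$ replaced by $\lev(E_i)\notin F$.
\end{definition}

A stability condition $Q$ gives the semistability condition $(Q,\Qe)$.

\begin{theorem}\label{thm:gms}
Over an algebraically closed field of characteristic zero, $(Q,F)\mapsto\Mbar_{2,n}(Q,F)$ is a bijection from semistability conditions to the non-empty open substacks of $\cG_{2,n}$ that have a proper good moduli space.
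\end{theorem}

Finally, Theorem \ref{thm:collide} removes from Theorem \ref{thm:main} the hypothesis that the markings are distinct.

The proofs rest on a description of all limits of a one-parameter family (Section \ref{sec:models}). The limits are points or intervals in the tree of models of the canonical $\PP^1$, and the level increases along every path in this tree. A stability condition orients the tree towards one limit. Conversely, a connectedness argument shows that any compactification orients all edges of a given level in the same way.

The use of levels and test curves comes from \cite{BKN}. Describing complete quotients by downward closed sets of fixed loci goes back to Bia\l ynicki-Birula and Sommese \cite{BBS}; see \cite{HZ} for tori, and \cite{GMP} for the suggestion to apply this to curves. Tropical double covers were used to build Gorenstein curves of genus two in \cite{BC}, and double covers of conics to describe $\Mbar_2$ in \cite{DV}. We do not treat non-reduced or non-Gorenstein curves, higher genus, or projectivity.

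\section{Examples}

A stability condition is determined by its set $Q^+$ of levels with $a\geq3$, since a level $w$ with $a\leq2$ lies in $Q$ exactly when $\ol w\notin Q^+$. Any downward closed set of levels with $a\geq3$ occurs, provided it satisfies (Q2) and (Q3) for $a=3$ and omits the opposites of the levels in (Q1). We abbreviate $\{\{1\},\{2\}\}$ to $1|2$, $\{\{1,2\}\}$ to $12$, and so on.

\begin{example}
For $n=0$ the only stability condition is $Q^+=\emptyset$, which gives $\Mbar_2$. There are two further semistability conditions, with $Q^+=\{(3,\emptyset,\emptyset)\}$. They allow cusps, with or without elliptic tails.

For $n=1$ the set $Q^+$ is one of the four initial segments of
\[
(3,\emptyset,1)\prec(4,\emptyset,1)\prec(5,\emptyset,1).
\]
These successively introduce cusps, tacnodes and ramphoid cusps. The last space omits the Weierstrass divisor.
\end{example}

\begin{example}
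Let $n=2$. If $Q^+$ is non-empty, it contains $(3,\emptyset,1|2)$, and then $(3,\emptyset,12)$ by (Q2) and (Q3). Its only other possible levels with $a=3$ are $(3,1,2)$ and $(3,2,1)$, and it contains at most one of these.

If it contains neither, the remaining candidates are $(4,\emptyset,12)\prec(5,\emptyset,12)$ and the two incomparable levels $(6,\emptyset,12)$, $(6,\emptyset,1|2)$ above them. This gives $6$ conditions. If it contains $(3,1,2)$, we may also use $(4,1,2)\prec(5,1,2)$, which gives $15$. There are thus $1+6+2\cdot15=37$ modular compactifications, of which $19$ contain $\cM_{2,2}$.
\end{example}

\begin{example}
Deleting the block of $n$ identifies partitions of $[n]$ with partial partitions of $[n-1]$. Every downward closed set $D$ of these gives a stability condition with $Q^+=\{(3,P,P'):P\in D\}$. Our list therefore contains a copy of the list in \cite{BKN}.
\end{example}

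\section{Preliminaries}\label{sec:prelim}

Let $D$ be a subcurve of a Gorenstein curve $C$ and $D^c$ its complement. We use the adjunction formula $\deg\omega_C|_D=2p_a(D)-2+\operatorname{length}(D\cap D^c)$, and the fact that a reduced point of $D\cap D^c$ is a node \cite[Proposition 2.1]{AFS}.

Suppose that $C$ has genus two and that $\omega_C(\sum p_i)$ has degree at most zero on a component $D$. Then $D\cong\PP^1$, and $D\cap D^c$ and the markings form a divisor of degree at most two on it. A vector field vanishing on this divisor extends by zero to $C$. Hence $\mathcal{U}_{2,n}\subseteq\cG_{2,n}$. The stack $\cG_{2,n}$ has affine diagonal, because its curves carry a canonical polarization.

\subsection{Unmarked curves}

\begin{lemma}
Every curve of $\cG_{2,0}$ is hyperelliptic or split, and the hyperelliptic locus is open. The stack $\cG_{2,0}$ is smooth, irreducible and of finite type.
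\end{lemma}

\begin{proof}
Suppose that $C$ has a separating node. By ampleness both sides have genus one. Then $\omega_C$ has degree one on each, so each is integral. Otherwise every proper subcurve meets its complement in length at least two. Such a curve of positive genus has globally generated $\omega_C$ by \cite[Theorem 3.3]{CFHR}, so the canonical map is a finite flat double cover of $\PP^1$. Global generation is open, and fails at a separating node. All these curves have planar singularities, so they are unobstructed and smoothable.
\end{proof}

In both cases $\omega_C^{2}$ maps $C$ finitely and with degree two onto a reduced conic, which is singular exactly when $C$ is split. These conics form a flat family over $\cG_{2,0}$.

\subsection{Adding a marking}

We need Knudsen's stabilization \cite{Kn} for our curves. The proof follows his; see also \cite{Ile}.

\begin{proposition}\label{prop:knudsen}
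The stack $\cG_{2,n+1}$ is the universal curve over $\cG_{2,n}$. Given a family $C$ and an extra section with ideal $\sI$, the corresponding family $c:C'\to C$ is the usual stabilization over the smooth locus, and is $\operatorname{Proj}\operatorname{Sym}\sI^\vee$ away from the old markings.

If the section meets a fiber in a non-nodal singularity $q$, then $c^{-1}(q)$ is a line carrying the new marking. It meets the rest of the fiber in a single point, which is not a node.
\end{proposition}

\begin{proof}
Work locally on $C$, away from the old markings. The fibers are Gorenstein, so $\sI^\vee/\sO=\mathcal{E}xt^1(\sO/\sI,\sO)$ is an invertible $\sO/\sI$-module, and $\sI^\vee$ commutes with base change. Choose $u$ so that $1,u$ generate $\sI^\vee$. Then $C'\subseteq C\times\PP^1$ is cut out by the image of
\[
Y-uX:\sI\boxtimes\sO(-1)\longrightarrow\sO .
\]
This map is injective on fibers, and on fibers its source is maximal Cohen--Macaulay. So $C'$ is flat with Cohen--Macaulay fibers, and $Rc_*\sO_{C'}=\sO_C$.

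Up to a twist by $\omega_C\boxtimes\sO(-2)$, the sheaf $\omega_{C'}$ is the cokernel of the dual map $\sO\to\sI^\vee\boxtimes\sO(1)$. This cokernel is locally cyclic, and maps onto $\sO_{C'}(2)$ by $1\mapsto X$, $u\mapsto Y$. Thus the fibers are Gorenstein and $\omega_{C'}$ is a pullback. By duality it is $c^*\omega_C$. The equation $X=0$ cuts out a section that is a Cartier divisor, hence lies in the smooth locus. This is the new marking.

Suppose the section meets a fiber in a singular point with ideal $\mathfrak m$. Then $\mathfrak m^\vee$ is not invertible, so the preimage of the point is the whole line, and $u\mathfrak m\subseteq\mathfrak m$. At the generic point of the line, $Y-uX$ is invertible on $\mathfrak m/\mathfrak m^2$. By Nakayama's lemma the fiber of $C'$ is reduced there, hence everywhere. So $C'$ belongs to $\cG_{2,n+1}$.

Conversely, let $C'$ be a curve of $\cG_{2,n+1}$ and put $L=\omega_{C'}(p_1+\dots+p_n)$. Then $L$ is ample except on at most one component $D\cong\PP^1$, where it has degree zero. Either $D$ is a tail with two markings, which we contract as usual, or $D\cap D^c$ has length two. In the latter case pinch $D\cap D^c\subset D^c$ to a point, obtaining $c:C'\to C$. The Mayer--Vietoris sequence shows that $Rc_*\sO_{C'}=\sO_C$ and that $\omega_{C'}$ is trivial near $D$. So $\omega_C=c_*\omega_{C'}$ is invertible, and $C$ lies in $\cG_{2,n}$.

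In all cases $H^1(L^m)=0$ for $m\geq2$, by duality on $C$. Hence the Proj of the section algebra of $L$ performs this contraction in families. It undoes the first construction. In the other order, away from the old markings we have $Rc_*\sO(-p_{n+1})=\sI$, so $c_*\sO(p_{n+1})=\sI^\vee$ by duality. This sheaf generates $\sO(p_{n+1})$, which gives a map $C'\to\operatorname{Proj}\operatorname{Sym}\sI^\vee$. On fibers it is a finite birational map of reduced curves of the same genus, so it is an isomorphism.

Finally, if $D\cap D^c$ consists of two reduced points, they are nodes, and then so is $q$. This proves the last assertion.
\end{proof}

It follows that $\cG_{2,n}\to\cG_{2,0}$, $C\mapsto C^{\can}$, is representable and proper. It is a tower of flat families of reduced curves with smooth generic fibers. By Serre's criterion $\cG_{2,n}$ is normal and irreducible.

By induction on $n$, the preimage in $C$ of a non-nodal singularity of $C^{\can}$ consists of one non-nodal singularity, some lines through it that are otherwise disjoint, and rational tails attached to these lines. The lines, the tails and their markings can be prescribed freely.

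\subsection{Levels in coordinates}

Suppose that an open subset of a family $C^{\can}$ is the affine curve $y^2=f(x)$, and that the markings $i\neq j$ map to points $(x_i,y_i)$, $(x_j,y_j)$ of it. Let $C^i$ be obtained from $C$ by forgetting all markings but $i$. The function
\[
u_i=\frac{y+y_i}{x-x_i}
\]
multiplies the ideal $(x-x_i,y-y_i)$ into $\sO$, and is regular on no fiber. So it can serve as $u$ in the preceding proof, and it defines a morphism from the corresponding open subset of $C^i$ to $\PP^1$. Let $\phi_{ij}$ be its value on the image of $p_j$. This is a section of $\PP^1$ whose formation commutes with base change.

\begin{lemma}\label{lem:phi}
Over a field, $i$ and $j$ are tied if and only if $\phi_{ij}=\infty$. If both lie over the same root of $f$ of order at least three, they belong to the same line or its tails if and only if $\phi_{ij}\neq0$.
\end{lemma}

\begin{proof}
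The only pole of $u_i$ is the marking of $C^i$. Its preimage in $C$ is the largest rational tail containing $p_i$, or $p_i$ itself. For the second claim take the root to be $0$. Then $u_i$ is a coordinate on the exceptional line of $C^i$. This line meets the rest of $C^i$ at $u_i=0$, because $u_i^2=f/x^2$ on the rest.
\end{proof}

A hyperelliptic curve with a coordinate $x$ is an \emph{atom of level $w$} if $\lev(C,0)=w$ and $\lev(C,\infty)=\ol w$. Then we may take $f=x^a$, all markings lie over $0$ and $\infty$, and each line over a root of order at least three carries a single tied class. The atoms of level $w$ arise from one curve, with one marking per block, by gluing in stable rational curves. They are therefore parametrized by a product of spaces $\Mbar_{0,m}$. A half $E_i$ of a split curve is \emph{atomic} if it has a cusp and $\lev(q_i)=\lev(E_i)$.

\begin{lemma}\label{lem:aut}
\hfill
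\begin{enumerate}
\item For an atom, the $\G_m$-action $(x,y)\mapsto(c^2x,c^ay)$ lifts to $C$. So does the corresponding action on an atomic half.
\item If $C$ has a level $(6,P,\emptyset)$, then $\G_a\subseteq\operatorname{Aut}(C)$.
\item In all other cases $C$ has no infinitesimal automorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
An action on a curve lifts to its stabilization at a fixed point. For (1), first add one marking from each block. These are placed at fixed points. Each later marking is placed at an earlier one or on a rational component with three special points, where $\G_m$ acts trivially.

For (2), let $c\in\G_a$ act on $y^2=x^6$ by $(x,y)\mapsto(x/(1+cx),y/(1+cx)^3)$. It multiplies $u_i$ by $(1+cx)^{-2}$. At each stage it therefore acts trivially on all lines and tails over $0$, and fixes the next marking.

For (3), a nonzero infinitesimal automorphism of $C$ induces one of $C^{\can}$, and so a nonzero vector field $\partial$ on the $x$-line, or on the $x$-line of one half. It vanishes at the images of the markings. It also vanishes at the roots of $f$, whose orders are invertible, and in the split case at the node $\infty$. If $\partial$ has a single zero, we are in case (2). Otherwise we may assume that $\partial=x\,d/dx$ and $f=x^a$. For a marking $i$ over $0$ with $a\geq3$ we get $\partial u_i=(a/2-1)u_i$, which forces $\phi_{ij}\in\{0,\infty\}$. In the hyperelliptic case the same holds at $\infty$. By Lemma \ref{lem:phi} we are in case (1).
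\end{proof}

Call $(w_1,w_2)$ a \emph{consecutive pair} if there are a hyperelliptic curve $C$ and points $e\neq e'$ with $\lev(C,e)=w_1$ and $\lev(C,e')=\ol w_2$.

\begin{lemma}\label{lem:order}
The consecutive pairs generate the order $\preceq$. Every pair $((3,P,P^\perp),(3,P,P'))$ is consecutive.
\end{lemma}

\begin{proof}
For a consecutive pair we have $a_1\leq a_2$. If $a_1\geq3$, then $P_2$ consists of the tied classes not over $e'$, and each block of $P_1$ is a union of such classes. So $P_1\preceq P_2$. The extra condition for $a_1=a_2=3$ follows by symmetry. If $a_1=a_2=6$, then $P_2\cup P_2'$ is the set of all tied classes, and $P_1'$ and $P_2'$ both group markings by the two components of $C^{\can}$. The case $a_2\leq3$ is opposite to the case $a_1\geq3$. If $a_1<3<a_2$, let $L$ consist of the tied classes over $e$ and $L'$ of the others. Then $w_1\preceq(3,L,L')\preceq w_2$.

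Conversely, let $w_1\preceq w_2$ with $a_1\geq3$. If $a_1\geq4$, choose $f$ of order $a_1$ at $e$ and $6-a_2$ at $e'$. Place lines indexed by $P_1$ over $e$, and the blocks of $P_2'$ over $e'$. Make each block of $P_2$ a tied class, placed on one of the lines or at a general point. If $a_1=6$, use the components prescribed by $P_1'$. This shows that the pair is consecutive.

If $a_1=3<a_2$, take $f$ with a triple root at $e$ and a double root at $e'$. Over $e$ put the blocks of $P_1$ as tied classes on separate lines. Over $e'$ put those of $P_1'$ as tied classes on a rational bridge. This leads from $w_1$ to the level beginning with $(4,P_1)$, and the previous case applies.

Let $a_1=a_2=3$, and let $S$ be the difference of the supports of $P_2$ and $P_1$. The same construction with $f=x^3$ shows that the pair is consecutive if $P_2$ and $P_1'$ agree on $S$. This proves the last assertion. In general, pass through $(3,P_1,P_2'\cup\{S\})$ and $(3,P_1\cup\{S\},P_2')$.
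\end{proof}

\section{The models of a curve over a valued field}\label{sec:models}

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field. Let $K$ be an algebraic closure of its fraction field, with $\log|\pi|=-1$. A \emph{model} of $C\in\cG_{2,n}(K)$ is a family of $\cG_{2,n}$ over the valuation ring of $K$, with an identification of its generic fiber with $C$. We replace $R$ by finite extensions freely. By Proposition \ref{prop:knudsen}, the models of $C$ are in bijection with those of $C^{\can}$.

\subsection{Intervals in a tree}

Let $C$ be hyperelliptic, and let $\cT$ be the tree of smooth models of its canonical $\PP^1_K$. The directions at a point of $\cT$ are the points of the special fiber of that model. A coordinate $x$ determines an oriented \emph{line} in $\cT$, running from $0$ to $\infty$. Its point $s\in\mathbb{Q}$ is the model with coordinate $x/\lambda$, where $\log|\lambda|=s$. Every segment of $\cT$ lies on a line.

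Let $J\subseteq\cT$ be the closure of the set of points at which the six roots of $f$ lie in two directions, three in each. It is an interval, possibly empty or unbounded.

\begin{lemma}\label{lem:models}
The models with hyperelliptic special fiber correspond to the points $\xi\in\cT$. Those with split special fiber correspond to the segments $[\xi_1,\xi_2]\subseteq J$ with $\xi_1\neq\xi_2$. Away from the node of its canonical model, the model $[\xi_1,\xi_2]$ is covered by open subsets of the models $\xi_1$ and $\xi_2$.
\end{lemma}

\begin{proof}
Given a smooth model of $\PP^1$, the only double cover with reduced special fiber is obtained by scaling $f$ to be integral with nonzero reduction.

Consider a split model of $C^{\can}$. The two lines of its conic give points $\xi_1\neq\xi_2$. Over the complement of either line, the model is a flat double cover of the affine line whose equation reduces to a cubic. Thus $[\xi_1,\xi_2]\subseteq J$, and the model is determined away from the node. It has depth two at the node, so it is determined everywhere.

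Conversely, let $[s_1,s_2]\subseteq J$ lie on the line of $x$, and choose $\lambda_i$ with $\log|\lambda_i|=s_i$. Put $u=\lambda_1/x$, $v=x/\lambda_2$ and $\tau^2=\lambda_1/\lambda_2$. Up to a constant $f=x^3g$, where $g=g_1(u)g_2(v)$ and the $g_i$ are integral polynomials of degree at most three with constant term $1$. Define a double cover of the conic $uv=\tau^2$ in $\PP^1\times\PP^1$ by
\begin{equation}\label{eq:split}
y_1^2=ug,\qquad y_2^2=vg,\qquad y_1y_2=\tau g
\end{equation}
near $u=v=0$. Over $u\neq0$ use $(y_1/u^2)^2=u^{-3}g$, and symmetrically over $v\neq0$. Since $g$ is a unit near $u=v=0$, the cover is a family of nodes there. This is the required model. Note that these formulas define a family of $\cG_{2,0}$ over any base on which $\tau,g_1,g_2$ are given.
\end{proof}

We regard every model as an interval $I\subseteq\cT$, possibly a point, and write $C_\xi$ for the special fiber of the model $\xi$.

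\begin{lemma}\label{lem:step}
On each line there is an increasing step function $w(s)=(a(s),P(s),P'(s))$, with finitely many jumps, whose one-sided limits are
\[
w(s^-)=\lev(C_s,0),\qquad w(s^+)=\ol{\lev(C_s,\infty)}.
\]
Moreover $w(-\infty)=\lev(C,0)$ and $w(+\infty)=\ol{\lev(C,\infty)}$.
\end{lemma}

\begin{proof}
By the symmetry $x\mapsto1/x$ it suffices to treat the first two entries. Let $\|f\|_s$ be the Gauss norm on the disc $\log|x|\leq s$. The model $s$ has coordinates $x/\lambda$ and $y/\mu$, with $|\mu|^2=\|f\|_s$. So the invariant $\phi_{ij}$ of $C_s$ is the reduction of $\phi_{ij}\lambda/\mu$, whose logarithmic absolute value is
\[
\ell_{ij}(s)=\log|\phi_{ij}|+s-\tfrac12\log\|f\|_s .
\]
In $\lev(C_s,0)$, the number $a$ counts the roots with $\log|x|<s$, and $P$ is supported on the markings with $\log|x_i|<s$. Two of these lie in the same block
\begin{itemize}
\item if and only if $|y_i-y_j|<|y_i|$, when $a=0$;
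\item always, when $a\in\{1,2\}$;
\item if and only if $\ell_{ij}(s)\geq0$, when $a\geq3$, by Lemma \ref{lem:phi}.
\end{itemize}
The same description applies to $\ol{\lev(C_s,\infty)}$, with ``$<s$'' replaced by ``$\leq s$'' and ``$\geq0$'' by ``$>0$''.

If $\phi_{ij}\neq0,\infty$, then $\ell_{ij}$ is continuous and piecewise linear with slope $1-a/2$, which is negative where $a\geq3$. Hence the two descriptions are the left and right limits of one step function. Letting $s$ tend to $\pm\infty$ and applying Lemma \ref{lem:phi} to $C$ gives the last assertion. Each jump is a consecutive pair, so $w$ increases by Lemma \ref{lem:order}.
\end{proof}

We call $s$ \emph{regular} if $w$ does not jump there, that is, if $C_s$ is an atom. Put $\alpha(s)=(a(s),P(s))$ and $\beta(s)=(a(s),P'(s))$.

Take a line containing $J$, and a split model $[s_1,s_2]$. The half $E_i$ of its special fiber has a cusp exactly when $s_i$ is not an endpoint of $J$. By Lemma \ref{lem:models},
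\begin{equation}\label{eq:halves}
\lev(q_1)=P(s_1^-),\quad \lev(E_1)=P(s_1^+),\quad \lev(E_2)=P'(s_2^-),\quad \lev(q_2)=P'(s_2^+).
\end{equation}

Suppose instead that $C$ itself is split. A model is then glued from Weierstrass models of the two halves. Write the first half as $y^2=f(x)$, with $f$ a cubic vanishing at $0$. Its Weierstrass models correspond to the set $J_1$ of those $s$ for which all three roots satisfy $\log|x|\leq s$. The proof of Lemma \ref{lem:step} gives an increasing step function $P$ on $J_1$. Here $P(+\infty)$ is the level of this half of $C$. The set $J_1$ is unbounded below exactly when this half has a cusp, and then $P(-\infty)$ is the level of the cusp. For the second half we reverse the sign of $s$, and obtain a decreasing function $P'$ on an interval $J_2$. The models of $C$ are the pairs $(s_1,s_2)\in J_1\times J_2$, and \eqref{eq:halves} holds. We put $a=3$ in this case, and $J_1=J_2=J$ in the hyperelliptic case.

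\subsection{Families joining two models}

\begin{definition}
Two models $(s_1,s_2)$ and $(s_1',s_2')$ are \emph{adjacent} if $\alpha$ is constant strictly between $s_1$ and $s_1'$, and $\beta$ is constant strictly between $s_2$ and $s_2'$. For hyperelliptic $C$ we require that they lie on a common line, and that they be both points or both contained in $J$.
\end{definition}

Let $T$ be $\Spec R[t,t']/(tt'-\pi)$ or $\Spec R[t]$. Let $\G_m$ act over $R$ with weight one on $t$, and let $o$ be the closed fixed point. Let $\Lambda$ be $[0,1]$ or $[0,\infty)$ respectively. An equivariant family over $T$ is constant on the open orbit, with some fiber $C$. Setting $t=t_0\in K$ with $\log|t_0|=-\theta$ gives a model $I_\theta$ of $C$ for each rational $\theta\in\Lambda$. For $\theta$ in the interior of $\Lambda$, its special fiber is the fiber over $o$. A \emph{monomial} is an element of $K^*t^{\mathbb{Z}}$.

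\begin{lemma}\label{lem:surface}
\hfill
\begin{enumerate}
\item An affine linear path $(I_\theta)_{\theta\in\Lambda}$ of pairwise adjacent models comes from an equivariant family over $T$, after extending $R$ and extracting roots of the coordinates.
\item For an equivariant family over $\Spec R[t,t']/(tt'-\pi)$ with $C$ smooth, the path $I_\theta$ is affine linear and its ends are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume that the path is not constant. Choose monomials $\lambda_i$ with $\log|\lambda_i(t_0)|=s_i(\theta)$. A monomial is regular on $T$ if its values at all the $t_0$ are integral. If all $I_\theta$ are points, then $a$ is constant along the path. We use the equation $y^2=f(\lambda_1x)/(f_a\lambda_1^a)$, where $f_a$ is the coefficient of $x^a$. Its coefficients are regular, and one of them is $1$. If $C$ is split, we do this on each half. In the remaining case we use \eqref{eq:split}. We obtain an equivariant map $T\to\cG_{2,0}$. The group acts trivially on any half of the central fiber whose parameter $s_i$ is constant.

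Let $\tilde T$ be the closure of the open orbit in $T\times_{\cG_{2,0}}\cG_{2,n}$. It is proper and birational over $T$, and by equivariance it is isomorphic to $T$ away from $o$. A closed point over $o$ is the limit of an arc meeting the open orbit, so it is the special fiber of some $I_\theta$ with $\theta$ interior. By adjacency this curve is an atom, or is split with its moving halves atomic. By Lemma \ref{lem:aut}(1), the point is fixed by $\G_m$.

Suppose that the normalization of $\tilde T$ contained a curve $D$ over $o$. Then $t^{\operatorname{ord}_D\pi}\pi^{-\operatorname{ord}_Dt}$ would restrict to a nonzero rational function on $D$ of nonzero weight. This is impossible, as $D$ is fixed pointwise. Hence $\tilde T=T$.

(2) Choose two fixed smooth points of the central conic, one on each line if it is singular. Since $R$ is complete, the graded form of Hensel's lemma extends them to equivariant sections, which are disjoint. Let $x$ be a coordinate on the generic conic with its zero and pole at these sections.

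Each section, as a divisor, maps the family of conics onto a $\PP^1$-bundle with two disjoint equivariant sections. An equivariant line bundle on $T$ has a homogeneous generator. So these bundles have coordinates $x/\lambda_1$ and $x/\lambda_2$ with $\lambda_i$ monomials, and the path is affine linear. For $0<\theta<1$ the special fiber, with its points $0$ and $\infty$, does not depend on $\theta$. Adjacency now follows from Lemma \ref{lem:step} and \eqref{eq:halves}.
\end{proof}

\section{Construction of the moduli spaces}

Fix a semistability condition $(Q,F)$, and put
\[
N=\{(3,P,P')\in W_n:P,P'\notin F\}.
\]
By (S2), $F$ and $\Qe$ are downward closed, and no two distinct elements of $\Qe-F$ are comparable. We will use two further consequences of the axioms:
\begin{gather}
\text{if }P'\notin F,\text{ then }(3,P,P')\in Q\iff P\in\Qe;\label{eq:sign}\\
\text{if }a\leq2,\text{ then }(a,\emptyset,P)\in Q\text{ and }(6-a,P,\emptyset)\notin Q.\label{eq:empty}
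\end{gather}
In \eqref{eq:sign}, the forward implication holds because $(3,P,P^\perp)\preceq(3,P,P')$. The converse is (S3) if $P\notin F$. If $P\in F$, then (S3) excludes the opposite level, and (Q2) applies. For \eqref{eq:empty}, note that $(a,\emptyset,P)\prec(3,\emptyset,P)\prec(6-a,P,\emptyset)$, and use (S1) and (Q2).

A model is \emph{semistable} if its special fiber is. When a line is given, $[s_1,s_2]$ denotes the projection of a model to that line.

\begin{lemma}\label{lem:criterion}
Let $C$ be hyperelliptic over $K$.
\begin{enumerate}
\item Suppose that some regular point of $J$ has its level in $N$. Then every semistable model lies in $J$, and $\lev(C_\xi,e)\in Q$ whenever $\xi\in J$ and the direction $e$ leaves $J$.
\item A model $I$ is semistable if and only if, for every line and every regular $r$ on it, $r<s_1$ implies $w(r)\in Q$, and $s_1<r<s_2$ implies $w(r)\in N$.
\end{enumerate}
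\end{lemma}

\begin{proof}
(1) The direction $e$ contains at most two roots, so $w_2=\ol{\lev(C_\xi,e)}$ has $a_2\geq4$. Follow a path from a regular point other than $\xi$, of level $(3,P,P')\in N$, through $\xi$ into $e$. It gives $(3,P,P')\preceq w_2$. As $P\notin F$, (S2) gives $w_2\notin Q$, and then $\ol w_2\in Q$ by (Q2). Every point in the direction $e$ has a level $\succeq w_2$, so it is not semistable.

(2) By monotonicity, the first implication says that the level of every direction leaving $I$ lies in $Q$. If $I$ is a point, this is semistability. Otherwise the second implication says that $\lev(E_1),\lev(E_2)\notin F$, by \eqref{eq:halves}. Assume this. The directions leaving $J$ are then covered by (1). The directions that leave $I$ along $J$ correspond to the cusps $q_i$. By \eqref{eq:sign} their levels lie in $Q$ exactly when $\lev(q_i)\in\Qe$.
\end{proof}

\begin{proposition}[Openness]
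The locus $\Mbar_{2,n}(Q,F)$ is open and non-empty.
\end{proposition}

\begin{proof}
Levels are determined by the orders of $f$ and by equalities involving the $x_i$, $y_i$ and $\phi_{ij}$. So the locus is constructible, and it suffices to show that a curve $C$ with a semistable model is semistable. If $C$ is hyperelliptic, any point of $\PP^1(K)$ can be taken as $0$, and $\lev(C,0)=w(-\infty)\in Q$ by Lemma \ref{lem:criterion}(2). If $C$ is split, use \eqref{eq:halves} and the monotonicity of $P$ and $P'$. A general smooth curve is semistable by (Q1) and \eqref{eq:empty}.
\end{proof}

Define
\[
A_1=\{s\in J_1:P(s^-)\in\Qe,\ P(s^+)\notin F\},\quad
A_2=\{s\in J_2:P'(s^+)\in\Qe,\ P'(s^-)\notin F\},
\]
omitting any condition that refers to points outside $J_i$. If $s<s'$ lie in $A_1$, then $P(s^+)=P(s'^-)$ by (S2). So $A_1$ is an interval, and on its interior $P$ is constant with value in $\Qe-F$. The same holds for $A_2$ and $P'$.

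\begin{lemma}\label{lem:structure}
Let $C$ be semistable over $K$. Its semistable models form a non-empty set, are pairwise adjacent, and are closed under convex combinations. More precisely:
\begin{enumerate}
\item If $C$ is hyperelliptic and no regular point has its level in $N$, they are all points.
\item Otherwise they are exactly the models $(s_1,s_2)$ with $s_i\in A_i$. For hyperelliptic $C$, every regular point with level in $N$ is interior to one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cT_0\subset\cT$ be the convex hull of the roots, the images of the markings, and two more points of $\PP^1(K)$. Subdivide it into finitely many edges of constant level, with at least one vertex. By (Q2) each edge can be oriented so that its level lies in $Q$. As $C$ is semistable, the unbounded edges can be oriented inwards. Some vertex then has no outgoing edge. Its directions outside $\cT_0$ have levels $(0,\emptyset,P')$, so it is semistable by \eqref{eq:empty}.

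Between two semistable points, the levels and their opposites all lie in $Q$. They are therefore constant by (S1). The points in between are atoms, and they are semistable by \eqref{eq:empty}.

(2) Let $r$ be a regular point with level in $N$, or a large number if $C$ is split. Then $P(r)\notin F$, so the infimum of $\{s\in J_1:P(s^+)\notin F\}$ is less than $r$. If it is finite, it lies in $A_1$. If it is $-\infty$, all sufficiently negative $s$ lie in $A_1$, because $P(-\infty)\in\Qe$ by semistability of $C$. Likewise $A_2$ is non-empty, and for hyperelliptic $C$ it has a point greater than $r$.

A split model is semistable if and only if $s_i\in A_i$, by \eqref{eq:halves}. It remains to consider points, which must lie in $J$ by Lemma \ref{lem:criterion}(1). A point of $A_1\cap A_2$ is semistable by that lemma and \eqref{eq:sign}. Conversely, let $s\in J$ be semistable. Then $P(s^-)\in\Qe$. If $s\geq r$, then $P(s^+)\notin F$ by monotonicity. If $s<r$, then $P'(s^+)\notin F$ and $\ol{w(s^+)}\in Q$, so $P(s^+)\notin F$ by (S3). Thus $s\in A_1$, and symmetrically $s\in A_2$.
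\end{proof}

\begin{theorem}\label{thm:construction}
For a stability condition $Q$, the stack $\Mbar_{2,n}(Q)$ is a modular compactification. In characteristic zero, each $\Mbar_{2,n}(Q,F)$ has a proper good moduli space.
\end{theorem}

\begin{proof}
A $Q$-stable curve is not an atom, by (Q3). It has no atomic half, and no level $(6,P,\emptyset)$. By Lemma \ref{lem:aut} it has no infinitesimal automorphisms. The midpoint of two distinct adjacent models gives an atom or an atomic half. So by Lemma \ref{lem:structure} a $Q$-stable curve over $K$ has exactly one $Q$-stable model. This is the valuative criterion for properness.

For the second statement we use \cite[Theorem A]{AHLH}. A stack of finite type with affine diagonal in characteristic zero has a separated good moduli space if and only if it is S-complete and $\Theta$-reductive. These conditions say that equivariant families over $T-o$ extend to $T$, for the first and the second surface $T$ respectively. The good moduli space is proper if limits exist, which they do by Lemma \ref{lem:structure}.

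The diagonal is affine, so isomorphisms of families extend in codimension two. Hence a family over $T-o$ is determined by $C$ and by its models along the two boundary divisors. Also, an extension to $T$ is unique, so it may be constructed after a faithfully flat base change. S-completeness now follows from Lemmas \ref{lem:structure} and \ref{lem:surface}(1).

Let $T=\Spec R[t]$. We are given a semistable model $I$ of $C$, and a semistable model $I'$ of $C_{K((t))}$ for the $t$-adic valuation. We will find a coordinate over $K$ in which $I=(s_1,s_2)$, $I'=(m_1,m_2)$, and $I+\theta I'$ is a semistable model for all $\theta\geq0$. Lemma \ref{lem:surface}(1) then gives the extension, since its monomials $\lambda_i$ are constant multiples of $t^{-m_i}$.

The $t$-adic valuation is trivial on $K$. So for a coordinate defined over $K$, the $t$-adic step functions take the $\pi$-adic values at $-\infty$ for $s<0$, and those at $+\infty$ for $s>0$. The constant model $0$ is semistable, and we may assume that $I'\neq0$.

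Suppose that $C$ is hyperelliptic and $I'$ is a point. By \eqref{eq:empty} it lies in the convex hull of the roots and markings, hence on the ray from the constant model to some $e\in\PP^1(K)$. Both $\lev(C,e)$ and its opposite then lie in $Q$. So all points far enough towards $e$ in the $\pi$-adic tree are semistable. By Lemma \ref{lem:structure}, $I$ lies on a line ending at $e$, and its translates towards $e$ are semistable.

Otherwise the $t$-adic models fall under Lemma \ref{lem:structure}(2). So do the $\pi$-adic ones. Indeed, for hyperelliptic $C$ the $t$-adic $J$ consists of the rays to the triple roots, and its levels occur at the ends of the $\pi$-adic $J$. In that case take a line containing the $\pi$-adic $J$. If $m_1\neq0$, then $0$ and $m_1$ both lie in the $t$-adic $A_1$. So $P(\pm\infty)\in\Qe-F$, with the sign of $m_1$, and the $\pi$-adic $A_1$ is unbounded in that direction. The same holds for $m_2$ and $A_2$, which finishes the proof.
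\end{proof}

\section{Classification of the Gorenstein modular compactifications of $\cM_{2,n}$}

Let $\cM$ be a modular compactification or, in characteristic zero, a non-empty open substack of $\cG_{2,n}$ with a proper good moduli space. Then $\cM$ is universally closed and S-complete.

No automorphism group in $\cM$ contains $\G_a$. This is clear in the first case. In the second, closed points have reductive automorphism groups. Their identity components are solvable, since they act on one or two projective lines with a fixed point on each and with finite kernel. So they are tori, and the claim follows from the \'etale slice theorem \cite[Theorem 1.1]{AHR}.

A \emph{test curve} is a curve $X$, over a field $K$ as in Section \ref{sec:models}, that lies over the generic point of $\cG_{2,n}$. Every point of $\cG_{2,n}$ is the special fiber of a model of a test curve. Let $\cL(X)$ be the set of models of $X$ that lie in $\cM$. By Lemma \ref{lem:aut}(2) its members lie in the convex hull of the roots and markings. In particular $\cL(X)$ does not change when $K$ is enlarged, and it is non-empty by universal closedness.

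\begin{lemma}\label{lem:cell}
\hfill
\begin{enumerate}
\item Any two members of $\cL(X)$ are adjacent, and their convex combinations are members.
\item If a model strictly between two adjacent models is a member, then so are both.
\item If some member is not a point, then $\cL(X)=\{(s_1,s_2)\in B_1\times B_2:s_1\leq s_2\}$. Here $B_1$ is a vertex or a closed edge of the subdivision of $J$ by the jumps of $P$, and likewise for $B_2$ and $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from S-completeness and Lemma \ref{lem:surface}(2). Part (2) follows from openness and Lemma \ref{lem:surface}(1). In (3), part (1) shows that $\cL(X)$ is a convex subset of some $B_1\times B_2$. Take the $B_i$ minimal. By convexity some member has $s_1<s_2$, with each $s_i$ in the relative interior of $B_i$. It lies strictly between any other element of the displayed set and a third element, so (2) applies.
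\end{proof}

A \emph{test of level $w$} is a test curve with a line on which $0$ is regular of level $w$. Tests of every level exist, by smoothing atoms. For a test, consider the properties
\begin{enumerate}
\item[(R)] some member of $\cL(X)$ has $s_1>0$;
\item[(L)] some member of $\cL(X)$ has $s_2<0$;
\item[(N)] some member of $\cL(X)$ has $s_1<0<s_2$.
\end{enumerate}
Near $0$ the convex hull of the roots and markings lies in the line. So if a member has $s_1=0$ or $s_2=0$, then it is the point $0$ or has $0$ as an endpoint. By Lemma \ref{lem:cell}(2), this point or endpoint can be moved slightly in either direction. We call this \emph{sliding}. In particular, at least one of the three properties holds.

The main step is that the properties do not depend on the test.

\begin{proposition}\label{prop:constant}
Each of {\rm(R)}, {\rm(L)} and {\rm(N)} holds for all tests of level $w$ or for none.
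\end{proposition}

\begin{proof}
Let $V$ parametrize a nonzero sextic $f$, a curve $C$ of $\cG_{2,n}$, and an identification of $C^{\can}$ with $y^2=f$. It is a normal integral scheme, and a torsor under the group of coordinate changes over the hyperelliptic locus. Let $\Omega\subset V$ be the image of the product of spaces $\Mbar_{0,m}$ parametrizing the atoms of level $w$. It is connected.

A dominant arc in $V$ with special point in $\Omega$ gives a test of level $w$. Conversely, the model $0$ of a test lifts to an arc with special point in $\Omega$. We make it dominant by enlarging $K$ and applying a generic coordinate change that is trivial on the special fiber. This does not affect the three properties.

Let $\mathcal H\to\cM$ be the relative Hilbert scheme of subschemes $G\subset Z\times\PP^1$, where $Z$ is the canonical model of the universal curve. We take the Hilbert polynomial of the graph of the canonical map of a smooth curve. The graph of $x$ lifts the generic point of $V$ to $\mathcal H$. Apply flattening \cite[Th\'eor\`eme 5.2.2]{RG} to a smooth atlas of the closure of this lift. It gives a blowup $V'\to V$ such that the closure $\mathcal Z$ of the lift in $V'\times\mathcal H$ is flat over $V'$.

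The map $\mathcal Z\to V'$ is open by flatness, and closed because $\cM$ is universally closed. The preimage $Y\subset V'$ of $\Omega$ is connected, by Zariski's connectedness theorem. Each dominant arc as above lifts to $V'$ with special point $v\in Y$, and every $v\in Y$ occurs.

Fix such an arc, with test curve $X$. Each member of $\cL(X)$ gives a point of $\mathcal Z$ over $v$, by taking the flat limit $G$ of the graph of $x$. Every point over $v$ arises in this way. Indeed, by flatness it is a specialization of a generic point of the fiber of $\mathcal Z$ over the generic point of the arc. This specialization is realized over an extension of $R$.

The numbers $s_1,s_2$ are the values of $\log|x|$ at the generic points of the special fiber $Z$. Therefore
\begin{align*}
s_1>0&\iff G\supseteq Z\times\{\infty\}, & s_1<0&\iff\dim G\cap(Z\times\{0\})=1,\\
s_2<0&\iff G\supseteq Z\times\{0\}, & s_2>0&\iff\dim G\cap(Z\times\{\infty\})=1.
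\end{align*}
These are closed conditions on $\mathcal H$. Hence each of the three properties depends only on $v$, and defines a closed subset of $Y$. It remains to see that these subsets are open.

By sliding, (R) is equivalent to the existence of a member with $s_1\geq0$. This is an open condition on $\mathcal H$, so (R) is open on $Y$, and thus constant. The same holds for (L).

If (R) or (L) fails, the point $0$ is never a member. By sliding, (N) is then equivalent to the existence of a member with $s_1\leq0\leq s_2$, which is open.

Suppose that both hold. We may assume $a=3$, as otherwise (N) always fails. By Lemma \ref{lem:cell}(3), (N) holds exactly when $[-\varepsilon,\varepsilon]$ is a member for small $\varepsilon>0$. The curves $X_{\pm\varepsilon}$ are isomorphic to the atom $X_0$ by Lemma \ref{lem:surface}(1). By Lemma \ref{lem:models}, the special fiber of $[-\varepsilon,\varepsilon]$ is thus the split curve with two atomic halves and the same rational tails as $X_0$. These split curves form a family over the same proper parameter space as the atoms. Membership of $\cM$ is therefore an open condition on $\Omega$, and hence on $Y$.
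\end{proof}

Let $Q$ be the set of levels with property (R), and $N'$ the set with property (N). Then $w$ has property (L) exactly when $\ol w\in Q$. The set $N'$ is closed under opposites, and its elements have $a=3$. Write $w_P=(3,P,P^\perp)$, and put
\[
F=\{P:w_P\in Q-N'\}.
\]

\begin{lemma}\label{lem:axioms}
The pair $(Q,F)$ is a semistability condition, and its set $N$ equals $N'$.
\end{lemma}

\begin{proof}
Let $(w_1,w_2)$ be a consecutive pair. Smoothing a curve that realizes it gives a test curve and a line with $w(0^-)=w_1$ and $w(0^+)=w_2$. Choose regular points $r_1<0<r_2$ close to $0$, and apply Proposition \ref{prop:constant} at both. We obtain:
\begin{enumerate}
\item[(a)] if $w_2\in Q$, then $w_1\in Q$;
\item[(b)] if $w_2\in Q$ and $\ol w_1\in Q$, then $w_1=w_2$;
\item[(c)] if $w_2\in Q$ and $w_1\in N'$, then $(a_1,P_1)=(a_2,P_2)$;
\item[(d)] if $w=(3,P,P')$ lies in $Q\cup N'$, then $w\in Q\iff w_P\in Q$, and $w\in N'\iff w_P\in N'$.
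\end{enumerate}
Statement (a) is immediate. Statements (b) and (c) hold because the two members involved are adjacent. For (d), take $(w_1,w_2)=(w_P,w)$. If all members are points, both levels lie in $Q-N'$. Otherwise Lemma \ref{lem:cell}(3) applies, and $B_2$ has a point greater than $r_2$. Then $w_i\in Q$ if and only if $B_1$ has a point greater than $r_i$, and $w_i\in N'$ if and only if $B_1$ has a point less than $r_i$. Neither condition depends on $i$, because $P$ does not jump on $[r_1,r_2]$.

By (a), (b) and Lemma \ref{lem:order}, $Q$ is downward closed and satisfies (S1). For (Q1), take a line starting at the image of the marking $i$ of a test curve. Its sufficiently negative points have the level in (Q1), and lie to the left of any given member.

Let $w=(3,P,P')$. If $w\in N'$, then $P,P'\notin F$ by (d). If $w\notin N'$, then $w$ or $\ol w$ lies in $Q-N'$, so $P$ or $P'$ lies in $F$ by (d). Thus $N'=N$. If neither a level nor its opposite lies in $Q$, then it lies in $N'$, and (d) gives $P,P'\notin\Qe$. This is (Q2).

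If $P\in\Qe-F$, then $w_P\in Q\cap N'$. By (d), $(3,P,P')$ lies in $Q$ exactly when it lies in $N'=N$, that is, when $P'\notin F$. This is (S3).

In the situation of (S2), join $w_{P_1}$ to $(a,P_2,P_2')$ by a chain of consecutive pairs. The chain lies in $Q$. If $P_1\notin F$, then by (d) every level of the chain beginning with $(3,P_1)$ lies in $N'$. The last of these and its successor contradict (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:gms}]
We first show that $\cM=\Mbar_{2,n}(Q,F)$. It suffices to show, for each test curve $X$, that $\cL(X)$ is the set of semistable models. Members are semistable by Lemmas \ref{lem:criterion}(2) and \ref{lem:axioms}. Conversely, let $I$ be semistable.

Suppose that all members are points. Then no regular level of $X$ lies in $N$, so $I$ is a point. Let $I'$ be a member, and assume $I'\neq I$. The two are adjacent by Lemma \ref{lem:structure}. The level of their midpoint, oriented towards $I$, lies in $Q$. So some member lies beyond the midpoint. By Lemma \ref{lem:cell}(1) the midpoint is a member, and by Lemma \ref{lem:cell}(2) so is $I$.

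Otherwise Lemma \ref{lem:cell}(3) applies, and $I=[s_1,s_2]\subseteq J$ by Lemma \ref{lem:criterion}(1). Each regular $r\in J$ with $r<s_1$ has $w(r)\in Q$, so $B_1$ has a point greater than $r$. Each regular $r\in J$ slightly greater than $s_1$ has $w(r)\in N$ or $\ol{w(r)}\in Q$, so $B_1$ has a point less than $r$. Hence $s_1\in B_1$. Symmetrically $s_2\in B_2$, so $I$ is a member.

If $\cM$ is a modular compactification, each $\cL(X)$ has one element. The three properties are then mutually exclusive, so (Q3) holds and $F=\Qe$. Together with Theorem \ref{thm:construction}, this shows that both assignments are well defined and surjective.

For injectivity, start with $(Q,F)$, and let $Q'$ and $N'$ be the sets of levels with properties (R) and (N) for $\Mbar_{2,n}(Q,F)$. Lemmas \ref{lem:criterion}(2) and \ref{lem:structure}(2) give $Q'\subseteq Q$ and $N'=N$. Let $w\in Q$. If $w\in N$, then in a test of level $w$ the point $0$ is interior to $A_1$, and $A_2$ has a positive point. So $w\in Q'$. If $w\notin N$, then $w\in Q'$ or $\ol w\in Q'$. In the latter case the atoms of level $w$ are semistable, and sliding gives $w\in Q'$ again. Thus the stack determines $Q$ and $N$. It also determines $F$, which equals $\{P:w_P\in Q-N\}$ by (S3).
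\end{proof}

\section{Colliding markings}

Let $\mathcal V_{2,n}$ be the stack of Gorenstein curves of genus two with $n$ smooth markings, not necessarily distinct, and no infinitesimal automorphisms. An \emph{expansion} $\tilde C\to C$ attaches, at each point where markings collide, a stable rational tail carrying those markings. The curve $\tilde C$ lies in $\mathcal U_{2,n}$, and its levels do not depend on the choice of tails. Following Blankers and Bozlee \cite{BB}, we record the permitted collisions by a simplicial complex, whose vertices we omit.

\begin{definition}
Let $Q$ be a stability condition. For $B\subseteq[n]$ with $|B|\geq2$, put $L_B=\{B\}\cup\{B\}^\perp$. Call $B$ \emph{admissible} if $(0,\{b\},L_B-\{b\})\in Q$ for every block $b\in L_B$. A \emph{collision complex} for $Q$ is a collection $\cK$ of admissible sets that is closed under passing to subsets with at least two elements.

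A curve of $\mathcal V_{2,n}$ is \emph{$(Q,\cK)$-stable} if its expansions are $Q$-stable, every set of two or more coincident markings lies in $\cK$, and no rational tail has its set of markings in $\cK$.
\end{definition}

\begin{theorem}\label{thm:collide}
Sending $(Q,\cK)$ to the locus of $(Q,\cK)$-stable curves is a bijection onto the set of non-empty proper open substacks of $\mathcal V_{2,n}$.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the stack of expansions. The map $\rho:\mathcal E\to\mathcal V_{2,n}$ is pulled back from the relative Fulton--MacPherson space \cite{FM} of the smooth locus, so it is representable, proper and surjective. The map $\sigma:\mathcal E\to\mathcal U_{2,n}$ that remembers $\tilde C$ is representable and \'etale, because a contraction of rational tails deforms uniquely with the curve. It is an isomorphism over $\cM_{2,n}$.

Let $\Delta_B\subset\cG_{2,n}$ be the locus of curves having a rational tail with marking set $B$. It is the image of $\cG_{2,n-|B|+1}\times\Mbar_{0,|B|+1}$, which is irreducible and proper over $\cG_{2,0}$. So $\Delta_B$ is closed and irreducible. By \eqref{eq:empty}, its generic point is $Q$-stable exactly when $B$ is admissible. On $\sigma^{-1}(\Delta_B)$, the condition that this tail be contracted is open and closed.

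The preimage under $\rho$ of the $(Q,\cK)$-stable locus consists of the expansions in which $\tilde C$ is $Q$-stable and exactly the tails from $\cK$ are contracted. This set is open. The \'etale map $\sigma$ sends it to $\Mbar_{2,n}(Q)$ bijectively on geometric points and automorphism groups, hence isomorphically. As $\rho$ is proper and surjective, the $(Q,\cK)$-stable locus is open and proper.

Conversely, let $\cM\subseteq\mathcal V_{2,n}$ be non-empty, open and proper. Then $\rho^{-1}(\cM)$ is proper. The restriction of $\sigma$ to it is separated, \'etale and birational, so it is an open immersion. By Theorem \ref{thm:main} its image is $\Mbar_{2,n}(Q)$ for a unique $Q$. For admissible $B$ the locus $\Delta_B\cap\Mbar_{2,n}(Q)$ is connected, so the tail with marking set $B$ is contracted everywhere on it or nowhere. Let $\cK$ collect the sets of the first kind. It is closed under subsets, since a tail can be replaced by one with any prescribed subtail without changing levels. Then $\cM$ is the $(Q,\cK)$-stable locus, and it determines the pair $(Q,\cK)$.
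\end{proof}

\end{document}
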